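# Hardness of Detecting Magic with a Promise Gap Close to One

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, assuming the exponential time hypothesis (ETH), no polynomial-time algorithm can tell whether a given $d\times d$ density matrix on $n=\log d$ qubits is a mixture of stabilizer states or is almost perfectly distinguishable from every such mixture. More precisely, for every $\gamma<1/2$, it takes time $d^{\Omega(\log\log d)}$ to distinguish the following two cases:

- the state lies in the stabilizer polytope;
- the state has trace distance at least $1-2^{-n^\gamma}$ from the polytope.

Leone, Eisert and Oliviero [LEO26] proved hardness for a gap of $1/\mathrm{poly}(d)$ and asked whether the gap can be enlarged. Our result answers this question. We also show that a gap of $2^{-n^\beta}$ requires time $2^{\Omega(n^{1+\beta})}$ for every $\beta\in(0,1]$, which is optimal at $\beta=1$.

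The core of the proof is a test that verifies a sparse formula on $N$ variables from one stabilizer state on $O(N/\log N)$ qubits. The average of the honest proofs can be computed, up to negligible error, without knowing a satisfying assignment.

## 1 Introduction

This paper concerns the membership problem for the *stabilizer polytope* $\mathrm{STAB}_n$, the convex hull of the $n$-qubit stabilizer states. Stabilizer computation can be simulated classically [AG04], and it becomes universal when supplied with suitable states from outside the polytope [BK05]. States outside the polytope are said to have *magic*, and the polytope is the set of free states in the corresponding resource theory [VMGE14].

The input is an explicit $d\times d$ density matrix $\rho$ with $d=2^n$, so an efficient algorithm is one running in time $2^{O(n)}$. Exact membership is well understood:

- A linear program over all stabilizer states decides it in time $2^{O(n^2)}$ [HC17].
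- Under ETH, it cannot be decided in time $2^{O(n^{2-\eta})}$ for any $\eta>0$. This holds even if $\rho$ is promised to be either in the polytope or $1/\mathrm{poly}(d)$-far from it [LEO26].

A state at distance $1/\mathrm{poly}(d)$ cannot be told apart from a free state without exponentially many copies. One may therefore hope that magic is easy to detect once it is large enough to be observed. Leone, Eisert and Oliviero [LEO26] ask whether their promise gap can be made larger. We consider the following form of their question:

> *Can one decide in time $\mathrm{poly}(d)$ whether a density matrix lies in $\mathrm{STAB}_n$ or is at constant trace distance from it?*

Generic amplification does not answer it. Turning a gap $\varepsilon$ into a constant by tensor powers multiplies the number of qubits by $\Omega(1/\varepsilon)$.

Other known hardness results concern different inputs: lists of Pauli expectations [VKO+26], tensor networks [ES26], or copies of pseudorandom states [GLG+24, BMB+24]. They do not exclude algorithms running in time $\mathrm{poly}(d)$. Neither do the limitations on fixed families of observables proved in [LL26].

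We show that the answer is no, even when the distance tends to its largest possible value. Let $\Delta(\rho)$ be the trace distance from $\rho$ to $\mathrm{STAB}_n$.

**Theorem 1.1** (Theorem 7.1). *Assume ETH and fix $\gamma\in(0,1/2)$. Distinguishing $\rho\in\mathrm{STAB}_n$ from $\Delta(\rho)\ge 1-2^{-n^\gamma}$ requires time $2^{\Omega(n\log n)}=d^{\Omega(\log\log d)}$.*

The same reduction gives stronger bounds for smaller gaps.

**Theorem 1.2** (Theorem 7.2). *Assume ETH and fix $\beta\in(0,1]$. Distinguishing $\rho\in\mathrm{STAB}_n$ from $\Delta(\rho)\ge 2^{-n^\beta}$ requires time $2^{\Omega(n^{1+\beta})}$.*

Our results compare with [LEO26] as follows.

- The gap for which polynomial time is ruled out grows from $1/\mathrm{poly}(d)$ to $1-o(1)$. The yes-instances still lie exactly in the polytope.
- For gap $2^{-n^\beta}$, padding the instances of [LEO26] gives an exponent of at most $O(n^{2\beta})$, which is trivial when $\beta\le1/2$. Our exponent $n^{1+\beta}$ is larger for every $\beta<1$, and matches the linear program at $\beta=1$.
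- The hardness of evaluating magic monotones, recognizing states with few $T$ gates, and validating magic witnesses also extends to large gaps (Corollary 7.3). For example, the relative entropy of magic cannot be approximated in polynomial time within additive error $n^{0.49}$.

**Our reduction.** We treat a stabilizer state as a proof of satisfiability. A rounding lemma (Lemma 5.2) shows that, against our test, an arbitrary stabilizer state does no better than independent samples from linear subspaces. This makes soundness a classical calculation. We then make the proof zero knowledge, so that the reduction can write down the mixture of all honest proofs.

**Future work.** We do not determine the exact exponent at constant gap, which now lies between $n\log n$ and $n^2$. It would be interesting to know whether a $d^{O(\log\log d)}$-time algorithm exists. A second question is whether Theorem 1.1 holds for all $\gamma<1$.

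## 2 Proof Overview

The discussion in this section is informal. Precise statements and proofs are in Sections 4–7.

### 2.1 Key Idea

To get a superpolynomial bound from ETH, a stabilizer state on $o(N)$ qubits must certify a formula on $N$ variables. We store $s$ symbols from $\mathbb F_4^\ell$ as the columns of a matrix $Y$, and encode them in one register as

$$|Y\rangle=2^{-s}\sum_{b\in\mathbb F_4^s}|b,Yb\rangle .$$

The map $b\mapsto Yb$ is the parallel Hadamard encoding used in [Lin21, LRSW23]. The register uses about as many qubits as one symbol has bits, so we save a factor of $s$.

In exchange, a measurement reveals a given symbol only with probability about $4^{-s}$. With $N^{\Omega(1)}$ registers we can afford $s=\Theta(\log N)$. The saving is only logarithmic, so every other step must have constant overhead. The proof has three parts.

### 2.2 Simulatable 2CSP

We first reduce the formula to a binary constraint satisfaction problem (2CSP) with $\Theta(\sqrt N)$ variables of $\Theta(\sqrt N)$ bits each. If the formula is unsatisfiable, no half of the variables can be assigned consistently. If it is satisfiable, there is a distribution of solutions whose small marginals are known in advance.

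The construction is a row-and-column test with random masks, in the style of the Ligero protocol [AHIV17]. As in [BKK+16], algebraic geometry codes keep the total size linear.

### 2.3 Rounding Stabilizer States

A dishonest proof may entangle the registers, or fix each $b$ in advance. We test that each register is invariant under multiplication by $\mathbb F_4^*$. An affine $\mathbb F_2$-subspace with this invariance is an $\mathbb F_4$-linear subspace, and Lemma 5.2 is a robust version of this observation for many registers.

For a linear subspace, $\Pr[b=0]\ge4^{-s}$, with equality only when $b$ is uniform. Counting the registers with $b=0$ therefore prevents the prover from hiding symbols. Counting outcomes to enforce uniformity also appears in the multi-prover protocol of Chen and Drucker [CD10].

### 2.4 From the Test to Membership

The reduction must output a state, so we simulate the average honest proof. Broadbent and Grilo [BG22] used simulation in this way for the consistency of local density matrices.

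Here we need the entire density matrix. Its entries are combinations of Fourier coefficients of the distribution of symbols. Coefficients that involve few symbols come from the known marginals. We make all others negligible by giving each symbol a small-bias encoding, a device from parity-resilient circuits [GIM+16]. A little white noise absorbs the remaining error.

## 3 Preliminaries

Logarithms are to base two, $d=2^n$, and $\mathbb 1$ is the identity matrix. A *stabilizer state* is a pure state obtained from $|0^n\rangle$ by a Clifford unitary. We use two standard facts [DD03]:

- The amplitudes of a stabilizer state have constant modulus on an affine subspace of $\mathbb F_2^n$ and vanish elsewhere.
- The uniform superposition over a linear subspace of $\mathbb F_2^n$ is a stabilizer state.

The fidelity of two states is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. We write

$$F(\rho)=\max_{\sigma\in\mathrm{STAB}_n}F(\rho,\sigma),\qquad \Delta(\rho)=\min_{\sigma\in\mathrm{STAB}_n}\tfrac12\|\rho-\sigma\|_1 .$$

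The Fuchs–van de Graaf inequality gives $\Delta(\rho)\ge1-\sqrt{F(\rho)}$. The next two lemmas are standard.

**Lemma 3.1** ([Alb83]). *For states $\rho,\sigma$ and positive definite $G$, we have $F(\rho,\sigma)\le\operatorname{tr}(\rho G^{-1})\operatorname{tr}(\sigma G)$.*

*Proof.* Apply $\|AB\|_1\le\|A\|_2\|B\|_2$ to $A=\sqrt\rho\,G^{-1/2}$ and $B=G^{1/2}\sqrt\sigma$. ∎

**Lemma 3.2.** *If $H$ is Hermitian and traceless with $\|H\|_1\le d^{-2}$, then $\mathbb 1/d+H\in\mathrm{STAB}_n$.*

*Proof.* Expand $H=\sum_{P\ne\mathbb 1}h_PP/d$ in Pauli operators. Then $|h_P|=|\operatorname{tr}(PH)|\le d^{-2}$, so $\sum_P|h_P|\le1$. Hence $\mathbb 1/d+H$ is a convex combination of $\mathbb 1/d$ and the states $(\mathbb 1\pm P)/d$. Each of these is a mixture of stabilizer states. ∎

**Hypothesis 3.3** (ETH [IP01]). *For some $c>0$, 3SAT on $N$ variables has no deterministic $O(2^{cN})$-time algorithm.*

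Call a CNF formula *sparse* if each clause has between one and three literals and each variable occurs at most three times. By the sparsification lemma [IPZ01] and the usual splitting of variables [Tov84], ETH implies the same statement for sparse formulas.

Input matrices have rational entries. A problem *requires time $2^{\Omega(T(n))}$* if, for some $c>0$, no deterministic algorithm solves it in time $2^{cT(n)}$ times a polynomial in the input length.

Finally, we need codes with a multiplication property over the fixed field $\mathbb F=\mathbb F_{4096}$.

**Lemma 3.4** ([GS96, SAK+01]). *Let $k=64^e$ with $e\ge1$, and let $I,J$ be disjoint sets with $|I|=k$ and $|J|=34k$. In time $\mathrm{poly}(k)$ one can construct linear spaces $\mathcal C\subseteq\mathcal D$ of functions $I\cup J\to\mathbb F$ such that:*

1. *$\mathcal C$ contains the constants, and every product of four elements of $\mathcal C$ lies in $\mathcal D$;*
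2. *any prescribed values on at most $2k$ points are attained by an element of $\mathcal C$;*
3. *a nonzero element of $\mathcal D$ has at most $16k$ zeros.*

*Proof.* Level $e$ of the Garcia–Stichtenoth tower over $\mathbb F_{64^2}$ has genus $g\le k$, a rational place $P_\infty$, and at least $63k$ other rational places [GS96]. Identify $35k$ of the latter with $I\cup J$. Let $\mathcal C$ and $\mathcal D$ be the evaluations of the Riemann–Roch spaces $L(4kP_\infty)$ and $L(16kP_\infty)$.

Items 1 and 3 follow by counting pole orders. Item 2 follows from the Riemann–Roch theorem, since $4k-2k\ge2g-1$. Generator matrices for these codes are computable in polynomial time [SAK+01]. ∎

Let $\mathcal D_0$ be the subspace of $\mathcal D$ vanishing on $I$. A vector-valued function belongs to one of these spaces if each of its coordinates does. We view $\mathcal A\otimes\mathcal B$ as the space of tables $X$ whose columns $X(\cdot,v)$ lie in $\mathcal A$ and whose rows $X(u,\cdot)$ lie in $\mathcal B$.

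## 4 Simulatable 2CSP

A 2CSP consists of a set of variables, an alphabet, and constraints on single variables and on pairs. An assignment to a set $T$ of variables is *consistent* if it satisfies every constraint whose variables all lie in $T$.

For a sparse formula $\varphi$ on $N$ variables, let $k$ be the least power of $64$ with $k^2\ge18N$, and put $h=2940k$. Both are $\Theta(\sqrt N)$. Take $I,J,\mathcal C,\mathcal D$ from Lemma 3.4.

**Theorem 4.1.** *From $\varphi$ one can construct in polynomial time a 2CSP with variable set $J$, alphabet $\Sigma=\mathbb F_4^h$, and constraints checkable in time $\mathrm{poly}(N)$, such that:*

- *(Soundness) If $\varphi$ is unsatisfiable, no set of at least $17k$ variables has a consistent assignment.*
- *(Completeness and simulation) If $\varphi$ is satisfiable, there is a distribution $\mu$ on consistent assignments to $J$ whose marginal on every $T$ with $|T|\le k$ is uniform over the consistent assignments to $T$.*

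We first arrange the formula in a square array.

**Lemma 4.2.** *One can construct in polynomial time polynomial maps $P_{ij}:(\mathbb F^3)^I\times(\mathbb F^3)^I\to\mathbb F^4$ of degree at most three, for $i,j\in I$, such that $\varphi$ is satisfiable if and only if some $x:I\times I\to\mathbb F^3$ satisfies*

$$P_{ij}\big(x(i,\cdot),x(\cdot,i)\big)=0\qquad\text{for all }i,j\in I.\tag{1}$$

*Proof.* Split the variables of $\varphi$ into groups indexed by $I$, each of size at most $\lceil N/k\rceil$. A clause shares a group with fewer than $9\lceil N/k\rceil\le k$ other clauses. We can therefore color the clauses greedily by elements of $I$ so that clauses of the same color share no group.

Suppose the $r$-th literal of a clause of color $j$ has its variable in group $i$. Represent this occurrence of the variable by the $r$-th coordinate of $x(i,j)$. Distinct occurrences receive distinct coordinates.

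All occurrences of a variable lie in one row. We require them to be equal, which takes at most $3k$ linear equations per row.

All occurrences in a clause lie in one column. Read a positive literal as its coordinate $y$ and a negative literal as $1-y$, and require the product of $(1-\text{literal})$ over the clause to vanish. This takes at most $k$ equations of degree at most three per column.

A satisfying assignment solves these equations. Conversely, a solution gives a satisfying assignment by declaring a variable true exactly when its value is $1$. Finally, pad the equations of row $i$ and column $i$ with zeros and arrange them into $k$ quadruples $P_{ij}$. ∎

*Proof of Theorem 4.1.* For $i\in I$, fix $\theta_i\in\mathcal C$ that equals $1$ at $i$ and vanishes on the rest of $I$.

**Variables.** The value of $t\in J$ is a tuple of functions

$$r_t,c_t:I\cup J\to\mathbb F^3,\qquad r'_t,c'_t:I\cup J\to\mathbb F^4 .$$

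It consists of $14\cdot35k$ elements of $\mathbb F\cong\mathbb F_4^6$, so it is an element of $\mathbb F_4^h$.

**Constraints.** For every $t\in J$ we require $r_t,c_t,r'_t\in\mathcal C$, $c'_t\in\mathcal D_0$, and

$$r'_t(j)=\sum_{i\in I}\theta_i(t)\,P_{ij}(r_t|_I,c_t|_I)\qquad(j\in I).\tag{2}$$

For all $t,u\in J$, including $t=u$, we require $r_t(u)=c_u(t)$ and $r'_t(u)=c'_u(t)$.

For a table $X\in\mathcal C\otimes\mathcal C$ with values in $\mathbb F^3$, and for $j\in I$, define

$$z_j(u)=\sum_{i\in I}\theta_i(u)\,P_{ij}\big(X(u,\cdot)|_I,\,X(\cdot,u)|_I\big).$$

By item 1 of Lemma 3.4, $z_j\in\mathcal D$. Moreover, $X|_{I\times I}$ solves (1) if and only if every $z_j$ lies in $\mathcal D_0$.

**Soundness.** Take a consistent assignment to $T$ with $|T|\ge17k$. By item 3 of Lemma 3.4, restriction to $T$ is injective on $\mathcal D$.

The table $(r_t(u))_{t,u\in T}$ has its rows and columns in $\mathcal C|_T$, so it is the restriction of some $X\in\mathcal C\otimes\mathcal C$. By injectivity, $X(t,\cdot)=r_t$ and $X(\cdot,t)=c_t$ for $t\in T$. In the same way, some $Z\in\mathcal D_0\otimes\mathcal C$ has $Z(t,\cdot)=r'_t$ for $t\in T$.

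By (2), $z_j$ and $Z(\cdot,j)$ agree on $T$, so they are equal. Thus $z_j\in\mathcal D_0$ for all $j\in I$, and $\varphi$ is satisfiable.

**Completeness and simulation.** Fix a solution $x$ of (1), and define $\mu$ as follows.

1. Choose $X\in\mathcal C\otimes\mathcal C$ uniformly subject to $X|_{I\times I}=x$.
2. Choose $Z\in\mathcal D_0\otimes\mathcal C$ uniformly subject to $Z(\cdot,j)=z_j$ for $j\in I$.
3. Assign $\big(X(t,\cdot),X(\cdot,t),Z(t,\cdot),Z(\cdot,t)\big)$ to each $t\in J$.

Every such assignment is consistent. Now let $|T|\le k$. We show that every consistent assignment to $T$ arises in this way. The case $T=\emptyset$ also shows that the choices in steps 1 and 2 are possible.

For $w\in I\cup T$, choose $\lambda_w\in\mathcal C$ that equals $1$ at $w$ and vanishes on the rest of $I\cup T$. The table

$$X(u,v)=\sum_{i,j\in I}x(i,j)\lambda_i(u)\lambda_j(v)+\sum_{w\in T}c_w(u)\lambda_w(v)+\sum_{t\in T}\lambda_t(u)\Big(r_t(v)-\sum_{w\in T}r_t(w)\lambda_w(v)\Big)$$

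lies in $\mathcal C\otimes\mathcal C$, extends $x$, and has the prescribed rows and columns at $T$.

Given any $X$ with these properties, put $\kappa_w=z_w$ for $w\in I$ and $\kappa_w=c'_w$ for $w\in T$. Consistency gives $\kappa_w(t)=r'_t(w)$ for $t\in T$ and $w\in I\cup T$. Since $\lambda_t\in\mathcal D_0$ for $t\in T$, the table

$$Z(u,v)=\sum_{w\in I\cup T}\kappa_w(u)\lambda_w(v)+\sum_{t\in T}\lambda_t(u)\Big(r'_t(v)-\sum_{w\in I\cup T}r'_t(w)\lambda_w(v)\Big)$$

lies in $\mathcal D_0\otimes\mathcal C$. It has the columns $\kappa_w$ and the rows $r'_t$, as required.

An affine surjection maps the uniform distribution to the uniform distribution. Hence $(r_t,c_t)_{t\in T}$ is uniform over the tuples satisfying the constraints on the unprimed functions. Given $X$, the tuple $(r'_t,c'_t)_{t\in T}$ is uniform over the consistent completions of that tuple. These completions form a coset of a fixed linear space, because the unprimed functions enter only the right side of (2). Their number is therefore always the same, and the joint distribution is uniform. ∎

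## 5 Rounding Stabilizer States to Subspaces

Consider $R$ registers, each with basis indexed by $\mathbb F_4^m$. An $\mathbb F_2$-linear identification $\mathbb F_4\cong\mathbb F_2^2$ makes this a system of $n=2mR$ qubits.

For $\zeta\in(\mathbb F_4^*)^R$ and a basis label $a=(a_1,\dots,a_R)$, put $\zeta a=(\zeta_1a_1,\dots,\zeta_Ra_R)$. Define

$$\Pi=\mathbb E_\zeta\sum_a|\zeta a\rangle\langle a|.$$

This is the orthogonal projector onto the vectors invariant under all these scalings.

**Definition 5.1.** A function $f:(\mathbb F_4^m)^R\to(0,\infty)$ is *admissible* if:

- $f(\zeta a)=f(a)$ for all $\zeta$ and $a$;
- $f(a')\ge\frac23f(a)$ whenever $a$ and $a'$ differ in one register.

We also regard $f$ as a diagonal matrix. An admissible $f$ commutes with $\Pi$.

**Lemma 5.2.** *For every stabilizer state $\psi$ there are $\mathbb F_4$-linear subspaces $L_1,\dots,L_R\subseteq\mathbb F_4^m$ such that every admissible $f$ satisfies*

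$$\langle\psi|\Pi f|\psi\rangle\le\mathbb E_{\tilde a\in L_1\times\dots\times L_R}\,f(\tilde a).$$

*Proof.* Let the affine $\mathbb F_2$-subspace $A$ be the support of $\psi$, and let $V$ be its linear part. The nonzero amplitudes have modulus $|A|^{-1/2}$, so

$$\langle\psi|\Pi f|\psi\rangle\le\mathbb E_{a\in A}\Big[f(a)\Pr_\zeta[\zeta a\in A]\Big].\tag{3}$$

For $g\in[R]$, define

$$W_g=\{v_g:v\in V,\ v_1=\dots=v_{g-1}=0\},\qquad L_g=\{e\in\mathbb F_4^m:\mathbb F_4e\subseteq W_g\}.$$

Then $W_g$ is an $\mathbb F_2$-subspace and $L_g\subseteq W_g$ is an $\mathbb F_4$-subspace. Conditioned on the first $g-1$ registers of a uniform point of $A$, register $g$ is uniform on a coset of $W_g$.

Fix $a\in A$ and let $q(a)=|\{g:a_g\notin L_g\}|$. The pairwise differences of the three multiples of $a_g$ by $\mathbb F_4^*$ are again these three multiples. So if all three lie in one coset of $W_g$, then $a_g\in L_g$.

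Reveal $\zeta_1,\zeta_2,\dots$ in order. For $\zeta a$ to lie in $A$, each $\zeta_ga_g$ must lie in a coset of $W_g$ determined by the earlier choices. When $a_g\notin L_g$, this has conditional probability at most $2/3$. Therefore

$$\Pr_\zeta[\zeta a\in A]\le(2/3)^{q(a)}.\tag{4}$$

Now draw $a$ uniformly from $A$. Put $\tilde a_g=a_g$ if $a_g\in L_g$, and otherwise let $\tilde a_g$ be a fresh uniform element of $L_g$. A coset of $W_g$ either contains $L_g$ or is disjoint from it. Thus $\tilde a_g$ is uniform on $L_g$, even conditioned on all earlier coordinates of $a$ and $\tilde a$. It follows that $\tilde a$ is uniform on $L_1\times\dots\times L_R$.

Finally, $a$ and $\tilde a$ differ in $q(a)$ registers, so $(2/3)^{q(a)}f(a)\le f(\tilde a)$. Combining this with (3) and (4) proves the lemma. ∎

## 6 Reduction from Simulatable 2CSP to Stabilizer Membership

Let $\varphi,N,k,h$ be as in Section 4. Let $s$ be a power of two with $2^{12}\le s\le k$, and set

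$$\ell=3h,\qquad R=68k/s,\qquad p=4^{-s},\qquad n=2R(s+\ell).$$

Then $R\ge68$ and $6Rh\le n\le8Rh$. In particular, $n=\Theta(N/s)$ with absolute constants.

**Theorem 6.1.** *Given $\varphi$ and $s$, a deterministic algorithm running in time $2^{O(n)}$ either rejects or outputs an $n$-qubit density matrix $\rho$, such that:*

- *(Completeness) If $\varphi$ is satisfiable, it outputs some $\rho\in\mathrm{STAB}_n$.*
- *(Soundness) If $\varphi$ is unsatisfiable and it outputs $\rho$, then some positive definite $G$ satisfies*
$$\operatorname{tr}(\rho G^{-1})\,\langle\psi|G|\psi\rangle\le\exp(-Rp^2/8)$$
*for all stabilizer states $\psi$. In particular, $F(\rho)\le\exp(-Rp^2/8)$ by Lemma 3.1.*

We describe the honest proofs and the test, establish soundness and simulation, and then assemble the algorithm.

### 6.1 Construction

**Encoding of symbols.** Identify $\Sigma$ additively with the field of size $Q=4^h$, so that $\mathbb F_4^\ell=\Sigma^3$. For $\sigma\in\Sigma$, define

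$$\mathrm{Enc}(\sigma)=(u,v,\sigma+uv),\qquad\mathrm{Dec}(u,v,w)=w+uv,$$

where $u,v\in\Sigma$ are uniform and independent in $\mathrm{Enc}$.

Every nontrivial additive character of $\Sigma^3$ has expectation of modulus at most $1/Q$ on $\mathrm{Enc}(\sigma)$. Indeed, if the character ignores the third coordinate, its expectation is zero. Otherwise, averaging over $v$ gives zero for all but one value of $u$.

**Honest proofs.** A *slot* is an element of $\{0,1\}\times J$, so each variable has two slots. Split each of $\{0\}\times J$ and $\{1\}\times J$ into groups of $s$ slots. Give each of these $R$ groups a register with basis labels $(b,y)\in\mathbb F_4^s\times\mathbb F_4^\ell$.

Suppose $\varphi$ is satisfiable. Draw $(\sigma_t)_{t\in J}$ from the distribution $\mu$ of Theorem 4.1. Fill each slot of each variable $t$ with an independent sample of $\mathrm{Enc}(\sigma_t)$. Let $Y_g\in\mathbb F_4^{\ell\times s}$ have the contents of the slots of register $g$ as its columns, and put

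$$|Y\rangle=\bigotimes_{g=1}^R\Big(2^{-s}\sum_{b\in\mathbb F_4^s}|b,Y_gb\rangle\Big),\qquad\rho^*=\mathbb E\,|Y\rangle\langle Y| .$$

Each $|Y\rangle$ is a stabilizer state, so $\rho^*\in\mathrm{STAB}_n$.

**The test.** For a basis label $a=((b_g,y_g))_{g\in[R]}$ we use the following terms.

- Register $g$ is *null* if $b_g=0$. It is *faulty* if $b_g=0$ and $y_g\ne0$.
- Register $g$ *opens* its $j$-th slot to $\mathrm{Dec}(y_g/\alpha)$ if $b_g$ is $\alpha$ times the $j$-th unit vector for some $\alpha\in\mathbb F_4^*$.
- Two registers *clash* if one opens $(0,t)$ to $\sigma$, the other opens $(1,u)$ to $\sigma'$, and $\{t\mapsto\sigma,\ u\mapsto\sigma'\}$ is not a consistent assignment. This includes the case where $t=u$ and $\sigma\ne\sigma'$.

Let $\nu(a)$ be the number of null registers. Let $w(a)$ be the least number of registers whose deletion leaves no faulty register and no clash. Define

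$$f(a)=(1-p)^{\nu(a)}(3/4)^{w(a)}.$$

Both $\nu$ and $w$ are invariant under scalings, and each changes by at most one when one register changes. Since $\frac34(1-p)\ge\frac23$, the function $f$ is admissible. Also $f\ge(2/3)^R\ge1/d$.

An honest proof satisfies $\Pi|Y\rangle=|Y\rangle$. Measuring it gives independent uniform vectors $b_g$, and always gives $w(a)=0$. Hence

$$\langle Y|f^{-1}|Y\rangle=\Big(1-p+\frac p{1-p}\Big)^R=\Big(1+\frac{p^2}{1-p}\Big)^R=:B_0.\tag{5}$$

### 6.2 Proof of Soundness

**Lemma 6.2.** *If $\varphi$ is unsatisfiable, every stabilizer state $\psi$ satisfies*

$$\langle\psi|\Pi f|\psi\rangle\le A_0:=(1-p^2)^R(1-2p^2)^{R/8}.$$

*Proof.* By Lemma 5.2, it suffices to bound $\mathbb Ef(a)$ when the registers are independent and uniform on $\mathbb F_4$-subspaces $L_g$.

Call $L_g$ a *graph* if its projection to the coordinate $b$ is a bijection onto $\mathbb F_4^s$. Such a register opens each of its slots with probability $3p$, and each slot always opens to the same symbol. A *defect* is either:

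- a single register whose subspace is not a graph; or
- a pair of registers whose subspaces are graphs and which clash with positive probability.

Take a maximal family of disjoint defects. We claim that it has more than $R/8$ members. Otherwise it covers at most $R/4$ registers, and hence at most $sR/4=17k$ slots. At least $17k$ variables then have both slots in uncovered registers. By maximality, the subspaces of these registers are graphs, and no two of the registers ever clash. Their symbols give a consistent assignment to these variables, contradicting Theorem 4.1.

Each $b_g$ is uniform on a subspace of $\mathbb F_4^s$, so $\Pr[b_g=0]\ge p$. Thus

$$\mathbb E\,(1-p)^{\mathbf 1[g\text{ is null}]}=1-p\Pr[b_g=0]\le1-p^2.\tag{6}$$

For a defect $D$, let $f_D$ be the product of the factors $(1-p)^{\mathbf 1[g\text{ is null}]}$ over $g\in D$, multiplied by $3/4$ if $D$ contains a faulty register or a clash. There are three cases.

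1. $D=\{g\}$ and the projection to $b$ is not onto. Then $\Pr[b_g=0]\ge4p$, so $\mathbb Ef_D\le1-4p^2$.
2. $D=\{g\}$ and the projection is onto but not injective. Its kernel has at least four elements, so $g$ is faulty with probability at least $3p/4$. Hence $\mathbb Ef_D\le1-p^2-\frac3{16}p(1-p)$.
3. $D$ is a pair. It clashes with probability at least $9p^2$, and neither register is null when it does. Hence $\mathbb Ef_D\le(1-p^2)^2-\frac94p^2$.

Since $p\le1/16$, all three cases give

$$\mathbb Ef_D\le(1-p^2)^{|D|}-2p^2\le(1-p^2)^{|D|}(1-2p^2).\tag{7}$$

The chosen defects are disjoint, so $w(a)$ is at least the number of them that contain a faulty register or a clash. Therefore

$$f(a)\le\prod_Df_D\cdot\prod_{g\text{ uncovered}}(1-p)^{\mathbf 1[g\text{ is null}]}.$$

The factors are independent. Taking expectations and using (6) and (7) gives $\mathbb Ef\le A_0$. ∎

Since $(1-p^2)\big(1+\frac{p^2}{1-p}\big)=1+p^3$, we have

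$$A_0B_0=(1+p^3)^R(1-2p^2)^{R/8}\le\exp(Rp^3-Rp^2/4)\le\exp(-3Rp^2/16).\tag{8}$$

### 6.3 Simulating the Honest Mixture

**Lemma 6.3.** *In time $d^{O(1)}$ one can either conclude that $\varphi$ is unsatisfiable or compute a rational symmetric matrix $\tilde\rho$ of trace one. If $\varphi$ is satisfiable, then $\|\tilde\rho-\rho^*\|_1\le d^{-8}$.*

*Proof.* Let $\tau$ be the least integer with $Q^\tau\ge d^{10}$. Since $10n\le80Rh=5440kh/s\le2kh$, we have $\tau\le k$. Since $Q\le d$, we have $Q^\tau\le d^{11}$.

Suppose $\varphi$ is satisfiable. Let $\chi(x)=(-1)^{x+x^2}$, a nontrivial additive character of $\mathbb F_4$. For a family $\Lambda=(\Lambda_{g,j})$ of vectors in $\mathbb F_4^\ell$, one for each slot, define

$$\Phi(\Lambda)=\mathbb E_Y\,\chi\Big(\sum_{g,j}\Lambda_{g,j}\cdot Y_{g,j}\Big),$$

where $Y_{g,j}$ is column $j$ of $Y_g$.

For labels $a=((b_g,y_g))_g$ and $a'=((b'_g,y'_g))_g$, the entry $\rho^*(a,a')$ is $p^R$ times the probability that $Y_gb_g=y_g$ and $Y_gb'_g=y'_g$ for all $g$. Expanding this event in characters gives

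$$\rho^*(a,a')=p^R\,\mathbb E_{\xi,\xi'}\Big[\chi\Big(\sum_g(\xi_g\cdot y_g+\xi'_g\cdot y'_g)\Big)\,\Phi(\Lambda)\Big],\qquad\Lambda_{g,j}=b_{g,j}\xi_g+b'_{g,j}\xi'_g.\tag{9}$$

Here $\xi,\xi'$ are uniform in $(\mathbb F_4^\ell)^R$, so the average has at most $d^2$ terms. Call $\Lambda$ *light* if it is nonzero in at most $\tau$ slots, and *heavy* otherwise.

- If $\Lambda$ is heavy, condition on the assignment $(\sigma_t)$. The slots become independent, and each slot with $\Lambda_{g,j}\ne0$ contributes a factor of modulus at most $1/Q$. Hence $|\Phi(\Lambda)|\le d^{-10}$.
- If $\Lambda$ is light, it involves a set $T$ of at most $\tau\le k$ variables. By Theorem 4.1, their values are uniform over the consistent assignments to $T$. We compute $\Phi(\Lambda)$ exactly by enumerating these assignments and the encoding randomness of the relevant slots. This takes time $Q^{3\tau}\mathrm{poly}(N)=d^{O(1)}$ and uses no satisfying assignment of $\varphi$.

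For an arbitrary $\varphi$, define $\tilde\rho$ by (9), using this enumeration for light $\Lambda$ and replacing $\Phi(\Lambda)$ by zero for heavy $\Lambda$. If some enumeration finds no consistent assignment, conclude that $\varphi$ is unsatisfiable.

Exchanging $\xi$ and $\xi'$ shows that $\tilde\rho$ is symmetric. When $a=a'$, summing (9) over all $y_g$ cancels every term except those with $\xi=\xi'$. These have $\Lambda=0$ and $\Phi(\Lambda)=1$, so the sum is $p^R$. Summing over the $p^{-R}$ choices of $(b_g)_g$ gives $\operatorname{tr}\tilde\rho=1$.

In the satisfiable case, each of the $d^2$ entries of $\tilde\rho-\rho^*$ has modulus at most $d^{-10}$. Hence $\|\tilde\rho-\rho^*\|_1\le d^{-8}$. ∎

### 6.4 Proof of Theorem 6.1

The algorithm runs Lemma 6.3, and rejects if that procedure concludes that $\varphi$ is unsatisfiable. Otherwise it sets $\eta=d^{-6}$ and computes

$$\rho=(1-\eta)\tilde\rho+\eta\,\mathbb 1/d,\qquad G=\Pi f+d^{-3}(\mathbb 1-\Pi).$$

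The matrix $G$ is positive definite. Its inverse is $\Pi f^{-1}+d^3(\mathbb 1-\Pi)$, which has operator norm at most $d^3$. The algorithm outputs $\rho$ if

$$\rho\succeq0\qquad\text{and}\qquad\operatorname{tr}(\rho G^{-1})\le B_0(1+d^{-2}),\tag{10}$$

and rejects otherwise.

Since $3^R\le d$, both $\Pi$ and $f$ can be computed by enumeration. All steps take time $d^{O(1)}$ in exact rational arithmetic.

**Completeness.** Suppose $\varphi$ is satisfiable, and put $H=(1-\eta)(\tilde\rho-\rho^*)/\eta$. This matrix is Hermitian and traceless, with $\|H\|_1\le d^{-2}$. By Lemma 3.2,

$$\rho=(1-\eta)\rho^*+\eta(\mathbb 1/d+H)\in\mathrm{STAB}_n .$$

This expression also gives $\|\rho-\rho^*\|_1\le2\eta\le d^{-5}$. By (5), $\operatorname{tr}(\rho^*G^{-1})=B_0\ge1$. Thus $\operatorname{tr}(\rho G^{-1})\le B_0+d^{-2}$, and (10) holds.

**Soundness.** Suppose $\varphi$ is unsatisfiable and (10) holds. We have $A_0\ge2^{-R}\ge1/d$. By Lemma 6.2, every stabilizer state satisfies

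$$\langle\psi|G|\psi\rangle\le A_0+d^{-3}\le A_0(1+d^{-2}).$$

Together with (8) and (10), this gives

$$\operatorname{tr}(\rho G^{-1})\,\langle\psi|G|\psi\rangle\le\exp\big(-3Rp^2/16+2d^{-2}\big)\le\exp(-Rp^2/8).$$

The last step uses $d^{-1}\le p$ and $R\ge32$. ∎

## 7 Applications

### 7.1 Lower Bounds for Membership

We obtain both main theorems by choosing $s$ in Theorem 6.1.

**Theorem 7.1.** *Assume ETH and fix $\gamma\in(0,1/2)$. Distinguishing $\rho\in\mathrm{STAB}_n$ from $F(\rho)\le4^{-n^\gamma}$ requires time $2^{\Omega(n\log n)}$. In the second case, $\Delta(\rho)\ge1-2^{-n^\gamma}$.*

**Theorem 7.2.** *Assume ETH and fix $\beta\in(0,1]$. Distinguishing $\rho\in\mathrm{STAB}_n$ from $\Delta(\rho)\ge2^{-n^\beta}$ requires time $2^{\Omega(n^{1+\beta})}$.*

*Proof of Theorem 7.1.* Fix a positive rational $\delta\le(1/2-\gamma)/8$. Given a sparse formula on $N$ variables, let $s$ be the largest power of two not exceeding $\delta\log N$. For large $N$ we have $2^{12}\le s\le k$, and

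$$n=\Theta(N/\log N),\qquad R=\Theta(\sqrt N/\log N),\qquad p^2\ge N^{-4\delta}.$$

Hence $Rp^2=\Omega(N^{\gamma+4\delta}/\log N)=\omega(n^\gamma)$. By Theorem 6.1, an unsatisfiable formula is either rejected or mapped to a state with $F(\rho)\le4^{-n^\gamma}$. A satisfiable formula is mapped into $\mathrm{STAB}_n$.

The reduction takes time $2^{O(n)}=2^{o(N)}$, and $n\log n\le CN$ for a constant $C$ depending only on $\delta$. A membership algorithm with exponent $cn\log n$ would therefore decide sparse formulas in time $2^{(cC+o(1))N}$. For small enough $c$ this contradicts ETH. ∎

*Proof of Theorem 7.2.* Let $s$ be a power of two with $s=\Theta(c_1N^{\beta/(1+\beta)})$, where $c_1>0$ is a small constant. For large $N$ we have $2^{12}\le s\le k$. Since $n=\Theta(N/s)$, we get $n^\beta/s=\Theta(c_1^{-1-\beta})$. Fix $c_1$ so that $n^\beta\ge5s$.

A state output on an unsatisfiable formula then has

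$$\Delta(\rho)\ge1-\exp(-Rp^2/16)\ge1-\exp(-p^2)\ge p^2/2=2^{-4s-1}\ge2^{-n^\beta}.$$

Also $n^{1+\beta}=O(ns)=O(N)$ and $n=o(N)$. We conclude as in the previous proof. ∎

### 7.2 Monotones, Doped States and Witnesses

The *relative entropy of magic* is $\min_{\sigma\in\mathrm{STAB}_n}D(\rho\|\sigma)$ [VMGE14]. The *robustness of magic* $\mathcal R(\rho)$ is the least value of $\sum_i|x_i|$ over real decompositions $\rho=\sum_ix_i|\psi_i\rangle\langle\psi_i|$ into stabilizer states [HC17]. A state is *$t$-doped* if it is obtained from $|0^n\rangle$ by Clifford gates and at most $t$ $T$ gates.

**Corollary 7.3.** *Assume ETH and fix $\gamma\in(0,1/2)$. Each of the following tasks requires time $2^{\Omega(n\log n)}$.*

1. *Given $\rho$, decide whether its relative entropy of magic is zero or at least $n^\gamma$. The same holds for $\log\mathcal R(\rho)$.*
2. *Given $\rho$, decide whether it lies in $\mathrm{STAB}_n$ or has trace distance at least $1-2^{-n^\gamma}$ from every mixture of $n^\gamma$-doped states.*
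3. *Given a $d\times d$ orthogonal projector $M$, decide whether the maximum of $\langle\psi|M|\psi\rangle$ over stabilizer states is at least $1-2^{-n^\gamma}$ or at most $2^{-n^\gamma}$.*

*Proof.* Use the parameters of Theorem 7.1, so that $Rp^2=\omega(n^\gamma)$.

For item 1, both quantities vanish on $\mathrm{STAB}_n$, and both are at least $-\log F(\rho)$. For relative entropy, this is the inequality $D(\rho\|\sigma)\ge-\log F(\rho,\sigma)$ [MDS+13]. For robustness, dropping the negative terms of an optimal decomposition gives $\rho\preceq\mathcal R(\rho)\sigma$ for some $\sigma\in\mathrm{STAB}_n$. This implies $F(\rho,\sigma)\ge1/\mathcal R(\rho)$.

For item 2, a $T$ gate is a linear combination of the identity and the Pauli $Z$ gate, with coefficients of total modulus at most $\sqrt2$. A $t$-doped state $\phi$ is thus a combination of stabilizer states with coefficients of total modulus at most $2^{t/2}$. The triangle inequality for $\|G^{1/2}\phi\|$ gives

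$$\langle\phi|G|\phi\rangle\le2^t\max_\psi\langle\psi|G|\psi\rangle,$$

where $\psi$ ranges over stabilizer states. By Lemma 3.1, a state output on an unsatisfiable formula has fidelity at most $2^t\exp(-Rp^2/8)$ with every mixture of $t$-doped states. For $t\le n^\gamma$ and large $N$, this is at most $4^{-n^\gamma}$.

For item 3, put $\varepsilon=2^{-\lfloor Rp^2/16\rfloor}$ and $M=\Pi\cdot\mathbf 1[f\ge\varepsilon/B_0]$. This is a product of commuting projectors. If $\varphi$ is satisfiable, (5) and Markov's inequality give $\langle Y|M|Y\rangle\ge1-\varepsilon$. Otherwise, $M\preceq(B_0/\varepsilon)\Pi f$, so Lemma 6.2 and (8) give $\langle\psi|M|\psi\rangle\le A_0B_0/\varepsilon\le\varepsilon$ for every stabilizer state. Finally, $\varepsilon\le2^{-n^\gamma}$ for large $N$. ∎
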